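\documentclass[12pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,geometry,amsmath,amssymb,amsthm,natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\newtheorem{ex}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}

\title{The Price of Discretion in Conversational Advertising}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A conversational platform can promise advertisers a price per click, but it cannot prove why it showed an ad when it did. We study how much revenue is lost when the platform can commit only to prices. Once the user may leave, the full-commitment optimum can be out of reach even with two symmetric advertisers. Our main result is that the loss is at most a constant factor, for any number of independent advertisers, any learning process, and values that depend arbitrarily on context. The guarantee is attained by a randomized first-price auction. Prices never exceed values when contexts are known before any costly learning, a case that includes per-click values and all combinatorial auctions. In general, prices exceed values by a factor of at most $1+\eps$, and the loss is $O(1/\eps)$. If the platform can also commit to give away some of her receipts, every ex-post individually rational mechanism without subsidies can be made self-enforcing, with its incentives intact and $0.317$ of its revenue.
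\end{abstract}

\section{Introduction}

A platform that sells advertising inside a conversation makes many decisions after the bids are in. Her assistant may ask the user one more question, steer toward a topic, or show an ad at once for fear that the user leaves. Advertisers see little of this. They can audit the clicks they received and the prices they paid, but they should expect every other decision to be made so as to maximize the platform's receipts.

\citet{BMP} show that this discretion matters. In their model the platform (the auctioneer, she) commits to an auction format and then chooses when to run it. Without reserves, she runs a second-price auction immediately and postpones a first-price auction for as long as she can. They also find a case in which discretion is harmless: with symmetric advertisers and free information, a first-price auction with a reserve price is optimal. When information is costly, however, the timing depends on the bids, and they describe the equilibrium as largely intractable. This leaves the central design question open. How much of the optimal revenue can a platform obtain if she cannot commit to the way she conducts the conversation?

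The difficulty has two sources. First, the optimal policy weighs advertisers by their virtual values, while the platform weighs them by the prices they pay. Second, information is a public good. An advertiser (he) may value only the clicks that come late in a conversation, but the platform waits only if enough others bid on such clicks too. Each advertiser would like the others to pay for the delay. Both problems become harder when the value of a click depends on what the user wants, because the optimal mechanism is then multi-dimensional and has no known simple form.

We show that \emph{discretion costs at most a constant factor of revenue}. Our model allows any number of advertisers, any learning technology, and any independent, finitely supported distributions of context-dependent values. We construct a randomized first-price auction. Each advertiser's report determines a lottery over his own prices, and the platform then does whatever earns her the most. The auction has an equilibrium that collects a constant fraction of the revenue of the best mechanism with full commitment (Theorem~\ref{thm:main}). There are no advance fees, subsidies or third parties.

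If contexts are known before any costly learning takes place, no click is ever priced above its value. This covers the information structures of \citet{BMP} at every discount rate. It also covers combinatorial auctions with arbitrary valuations, where it gives a pay-your-bid auction that is credible once its lotteries can be verified. When contexts are themselves learned through costly delay, we allow prices up to $1+\eps$ times values, and the guarantee is proportional to $\eps$. The constant we obtain is small, and the result should be read as a statement about what is possible.

The proof does not compute an equilibrium. We offer each advertiser a menu of outcomes, priced to cover what they cost the platform given his rivals' bids. The shadow prices of his own choice problem serve as a \emph{standing bid} on what he would receive under the optimal mechanism. We design the menu so that he can submit this bid with constant probability without overpaying. Every advertiser then either pays a share of his optimal payment or bids one, and in both cases the platform earns it, since the optimal policy remains available to her. Hence every fixed point of the construction has high revenue.

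Two further results complete the picture. If the platform can commit to give away part of her receipts, a much simpler construction retains $0.317$ of the revenue, preserves dominant strategies, and allows correlated values (Theorem~\ref{thm:sharing}). On the other hand, some loss is unavoidable. With two symmetric advertisers, an arbitrarily small chance that the user leaves can make every format suboptimal, and with asymmetric advertisers the loss can approach one seventh (Theorem~\ref{thm:impossible}).

Section~\ref{sec:model} sets up the model. Section~\ref{sec:main} treats revenue sharing, first-price auctions and optimal auctions in turn. Section~\ref{sec:discussion} discusses credibility and the limits of our results.

\subsection{Literature Review}

Our starting point is \citet{BMP}. \citet{CI} study auction timing when delay brings in more bidders. A growing literature designs auctions for generated text, including \citet{DMPXZ} and \citet{Xu}. We are concerned with the platform's own incentive to follow the rules of such auctions.

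The closest line of work studies credible auctions. \citet{AL} show that the first-price auction is the only static, credible and optimal single-item auction in which only winners pay. \citet{BSY} show that no static credible auction is optimal when the seller's cost is private. \citet{GZ} obtain credible optimal auctions for matroids using cryptography. \citet{DFLSV} obtain a credible constant approximation for additive bidders with independent items, using entry fees. We know of no earlier constant guarantee for arbitrary multi-dimensional valuations when payments are tied to what a bidder receives.

Standard formats do not provide such a guarantee. Pay-your-bid auctions that maximize the sum of bids can have very poor equilibria when bidders are complements \citep{HHT}. Clock auctions lose an unbounded factor of welfare under general feasibility constraints \citep{Clock}. Even for one buyer with two correlated values, deterministic menus guarantee no positive fraction of the optimal revenue \citep{HN}.

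We borrow several ideas. Giving receipts away is a use of the budget breaker of \citet{Holmstrom}, and Lemma~\ref{lem:phase} follows the analysis of the continuous greedy algorithm \citep{CCPV}. Matching bidders to surrogate types at discounted prices comes from \citet{HKM} and \citet{DW}. Standing bids are in the spirit of the truthful offers of \citet{BW}, and we turn them into revenue with a covering argument in the style of \citet{HHT}. As in \citet{SZ}, the way ties are broken is part of the equilibrium.

\section{Model}\label{sec:model}

There are $n$ advertisers. Advertiser $i$ has a finite set $O_i$ of \emph{events} for which he can be billed, such as a click on a given product in a given context. Let $O$ be the disjoint union of these sets. His type $v_i\in\R_+^{O_i}$ lists his value for each event. He is risk neutral and his utility is quasilinear.

A \emph{policy} is the platform's complete plan for the conversation: what to ask, when to stop, and what to show as a function of what she has learned. The conversation is independent of the advertisers' types. Each policy induces a vector $x\in\R_+^O$ of event probabilities, and $\X$ denotes the set of these vectors.

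\begin{assumption}\label{as:X}
The set $\X$ is nonempty, compact, convex and downward closed in $\R_+^O$.
\end{assumption}

We maintain this assumption throughout. It says that optimal policies exist, that the platform can randomize, and that she can withhold an ad. At prices $b\in\R^O$ the most she can collect is
\[H(b)=\max_{x\in\X}\,b\cdot x.\]
For a vector $z$ and a set of events $S$, we write $z_S$ for $z$ with its coordinates outside $S$ set to zero. For a nonnegative vector $\sigma$, $|\sigma|$ is the sum of its coordinates.

\begin{ex}\label{ex:BMP}
In \citet{BMP} each advertiser has one event, a click. His ad has an unknown quality $\theta_i\in\{0,1\}$, the platform observes a signal process, and the user leaves at rate $r$. A policy is a stopping time $\tau$ and a winner $I$, and $x_i=\E[e^{-r\tau}\theta_i\mathbf 1\{I=i\}]$.
\end{ex}

\begin{ex}\label{ex:CA}
In a combinatorial auction the events of a bidder are the nonempty bundles he may receive, and $\X$ is the convex hull of the feasible assignments. Types are then arbitrary nonnegative valuations.
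\end{ex}

One part of our main theorem uses the following condition.

\begin{assumption}[Early contexts]\label{as:early}
There is a signal $\omega$, and there are compact sets $\X(\omega)\subset\R_+^O$, such that $H(b)=\E_\omega\max_{x\in\X(\omega)}b\cdot x$ for all $b$, and every $x\in\X(\omega)$ has at most one nonzero coordinate in each $O_i$.
\end{assumption}

In words, after observing $\omega$ the platform can settle which event each advertiser is competing for. Whether that event occurs may still depend on a long and costly conversation. Both examples satisfy the assumption. So does Example~\ref{ex:BMP} when values depend arbitrarily on the category of the user's opening query.

\subsection{The Auctioneer's Problem}

With full commitment, the platform chooses a direct mechanism with an allocation $x(v)\in\X$ and payments $p_i(v)$. Let $\pi^*$ be the supremum of expected revenue over the mechanisms that are Bayesian incentive compatible and interim individually rational.

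Without commitment, the order of play is as follows.
\begin{itemize}
\item The platform announces a \emph{format}, which maps reported types to a lottery over price lists $b\in\R_+^O$. A format may also declare some events ineligible.
\item The advertisers report their types, and a price list is drawn.
\item The platform observes the reports and the list. She then chooses any policy under which ineligible events do not occur.
\item Whenever an event $o\in O_i$ occurs, advertiser $i$ pays $b_o$.
\end{itemize}
In an \emph{equilibrium}, the platform's policy maximizes her expected receipts at every list, and truthful reporting is a Bayes--Nash equilibrium that gives every type nonnegative expected utility. Prices cannot depend on the platform's private estimates of quality, which advertisers have no way to check.

A format \emph{respects values} if no price ever exceeds the reported value of its event. It respects values \emph{up to a factor $\rho$} if no price exceeds $\rho$ times that value. Some such restriction is needed to make the problem meaningful. Otherwise the platform could collect each advertiser's entire payment through an enormous price on a rare occasion, which amounts to an advance fee, and be indifferent the rest of the time.

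\section{Prices, discretion, and revenue}\label{sec:main}

\subsection{Auctions with revenue sharing}

Suppose first that the platform can commit to pass part of each payment to an outsider. A format with \emph{revenue sharing} draws, along with $b$, the amounts $0\le w\le b$ that she keeps. She then maximizes $w\cdot x$.

Fix an allocation that we would like to deliver. At the corresponding prices the platform may oversupply some events and neglect others. The remedy is to withdraw the price of an event once it has been supplied in full.

\begin{lemma}\label{lem:phase}
Let $q,z\in\R_+^E$ for a finite set $E$, and let $\kappa>0$ and $d\ge0$. Suppose that for each $S\subseteq E$ there is $x^S\in\R_+^E$, vanishing outside $S$, with $q\cdot x^S\ge\kappa(q\cdot z_S-d)$. Then for every $\tau>0$ there are weights $\tau_S\ge0$ summing to $\tau$ such that
\[\sum_S\tau_Sx^S\le z\qquad\text{and}\qquad\sum_S\tau_S\,q\cdot x^S\ge(1-e^{-\kappa\tau})(q\cdot z-d).\]
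\end{lemma}
\begin{proof}
Let a vector $a(u)$ start at $a(0)=0$ and grow at rate $x^{S(u)}$, where $S(u)=\{o:a_o(u)<z_o\}$. The set $S(u)$ changes finitely many times, and $a(u)\le z$ throughout. Put $R(u)=q\cdot a(u)$. Coordinates outside $S(u)$ are full, so $q\cdot z_{S(u)}\ge q\cdot z-R(u)$. Hence $R'\ge\kappa(q\cdot z-d-R)$, which gives $R(\tau)\ge(1-e^{-\kappa\tau})(q\cdot z-d)$. Let $\tau_S$ be the time in $[0,\tau]$ spent at $S$.
\end{proof}

\begin{theorem}\label{thm:sharing}
Let $(x,p)$ be any direct mechanism with $0\le p_i(v)\le v_i\cdot x_i(v)$ for all $i$ and $v$. There are a format with revenue sharing that respects values, and a best response of the platform, such that at every report profile:
\begin{enumerate}
\item the allocation and each advertiser's expected payment equal those of $(x,p)$ divided by $2.15$;
\item the platform keeps at least $0.317\sum_ip_i(v)$ in expectation.
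\end{enumerate}
\end{theorem}
\begin{proof}
Fix $v$ and let $z=x(v)$. Define prices $q_i=v_i\,p_i(v)/(v_i\cdot z_i)$, with $0/0=0$. Then $q\le v$ and $q_i\cdot z_i=p_i(v)$. Let $x^S$ be a best response to $q_S$ that vanishes outside $S$. Since $z\in\X$, we have $q\cdot x^S\ge q\cdot z_S$. Apply Lemma~\ref{lem:phase} with $\kappa=1$, $d=0$ and $\tau=1.15$.

With probability $\tau_S/2.15$ the format posts $q_S$, the platform keeps everything, and she chooses $x^S$. With the remaining probability $1/2.15$ it posts $q$ and all receipts are given away. The platform is then indifferent and chooses $z-\sum_S\tau_Sx^S\in\X$. The expected allocation is $z/2.15$, and every event that occurs is billed at $q$. The platform keeps at least $(1-e^{-1.15})\,q\cdot z/2.15\ge0.317\,q\cdot z$.
\end{proof}

All utilities are scaled by the same factor. The format therefore inherits dominant strategies or Bayesian incentive compatibility from the mechanism, under any prior. The construction relies on the outsider, however. If the platform kept the payments in the last step, she would no longer be willing to deliver the events she had neglected. Nor can we simply waive those payments, because advertisers would then misreport in order to be served for free.

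\subsection{First-price auctions}

We now let the platform keep everything. In this subsection types are independent, and advertiser $i$ has a finite set $T_i$ of types, each with positive probability.

A \emph{randomized first-price auction} is a format of the following kind. With a fixed probability the conversation is \emph{free}, and all prices are zero. Otherwise it is \emph{paid}, and each advertiser's prices are drawn independently from a lottery that depends only on his own report. We refer to these prices as his bid. All events are eligible.

Fix a commitment mechanism that is Bayesian incentive compatible and interim individually rational, and call it the \emph{target}. We first study a single advertiser and drop his index. His type $v\in T$ has probability $f_v$, and the target gives it the interim allocation $y_v$ and payment $P_v$. Thus
\begin{equation}\label{eq:target}
u_v:=v\cdot y_v-P_v\ \ge\ \max\{0,\ v\cdot y_k-P_k\}\qquad\text{for all }v,k\in T.
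\end{equation}

Given his rivals' bids, let $Y(b)$ be the amount his bid $b$ adds to the platform's expected receipts. By the envelope theorem his expected allocation is $\nabla Y(b)$, and so he pays $b\cdot\nabla Y(b)$. We will arrange for $Y$ to be a \emph{response curve}. This means that $Y$ is convex and continuously differentiable, its gradient is bounded and nonnegative, $Y(0)=0$, and $\partial_oY(b)=0$ whenever $b_o\le0$. We treat two cases at once.
\begin{enumerate}
\item[(a)] $Y$ is any response curve, $\eps\in(0,\frac12]$ and $\rho=1+\eps$.
\item[(b)] $\eps=\frac12$, $\rho=1$, and the response curve satisfies
\begin{equation}\label{eq:early}
Y(v_S)\ge(v-b)_S\cdot\nabla Y(b)\qquad\text{for all $S$ and all }0\le b\le v.
\end{equation}
\end{enumerate}
The platform's opportunity cost of supplying $z\ge0$ to the advertiser is
\[C(z)=\sup_{b\ge0}\,\{b\cdot z-Y(b)\}.\]
This function is convex, nonnegative and lower semicontinuous. It is finite only on a bounded set, and $C(z)=b\cdot z-Y(b)$ when $z=\nabla Y(b)$.

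\paragraph{The menu.} Each $k\in T$ with $P_k>0$ defines an \emph{option}, which is the allocation $y_k$ at the discounted unit price $c_k=P_k/8$. Let $A$ be a set of available options. A \emph{basket} is a pair $(z,\sigma)$ with $\sigma\in\R_+^A$ and $0\le z\le\sum_k\sigma_ky_k$. Its \emph{bill} is
\[B(z,\sigma)=C(z)/\eps+c\cdot\sigma.\]
Baskets are bought with vouchers. There is one voucher for each integer $\ell\le L$, including the negative integers. Here $2^L$ exceeds $v\cdot z$ for every $v\in T$ and every $z$ of finite cost. A \emph{plan} chooses for each voucher $\ell$ a basket $(z_\ell,\sigma_\ell)$ with bill $B_\ell\le2^\ell$, and an intensity $t_\ell\in[0,1]$. The plan's allocation, use of options, and price are
\[\bar z=\sum_\ell t_\ell z_\ell,\qquad\bar\sigma=\sum_\ell t_\ell\sigma_\ell,\qquad p=\sum_\ell\Big(t_\ell B_\ell+\tfrac12\,2^\ell t_\ell^2\Big).\]
The advertiser maximizes $v\cdot\bar z-p$ subject to $|\bar\sigma|\le1$.

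The quadratic fee leaves him some surplus on every voucher he uses. The geometric limits ensure that some voucher matches the scale of his demand, whatever that scale is. The next lemma records what we need about his choice.

\begin{lemma}\label{lem:plan}
For every $A$ and every type $v$ there are an optimal plan and bids $0\le b_\ell\le\eps v$ with the following properties.
\begin{enumerate}
\item[(i)] $z_\ell=\nabla Y(b_\ell)$ and $v\cdot z_\ell\ge B_\ell+2^\ell t_\ell$ for all $\ell$.
\item[(ii)] $t_L<1$, and $t_\ell\ge t_{\ell-1}/2$ for all $\ell$.
\item[(iii)] If $t_\ell<1$, then $b_\ell\cdot z_\ell\le2^{\ell+1}$. If moreover his own option $v$ is in $A$, then
\begin{equation}\label{eq:standing}
\tfrac2\eps\,b_\ell\cdot y_v\ge\tfrac34P_v-7p.
\end{equation}
\end{enumerate}
\end{lemma}

The proof is a duality calculation, given in Appendix~\ref{app}. Inequality \eqref{eq:standing} is the key property. An advertiser whose own option is available and who pays little must be held back by the opportunity cost of that option. His shadow prices $b_\ell$ then amount to a substantial bid for it.

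A plan is so far only an accounting device. We must collect its price through actual bids, without delivering more than its allocation.

\begin{lemma}\label{lem:billing}
For the plan in Lemma~\ref{lem:plan} there is a measure $\beta$ of total mass $49$ on the bids $0\le b\le\rho v$ such that
\[\int\nabla Y(b)\,d\beta\le\bar z,\qquad\int b\cdot\nabla Y(b)\,d\beta=p,\]
and, if $v\in A$,
\begin{equation}\label{eq:cover}
P_v\le\frac{28}3\,p+\frac{128}\eps\int b\cdot y_v\,d\beta.
\end{equation}
\end{lemma}
\begin{proof}
\emph{The standing bid.} Suppose that some intensity equals $1$. By (ii) there is a voucher $j$ with $\frac12\le t_j<1$. Put mass $s_j=1/48$ on $b_j$, and set $s_\ell=0$ for $\ell\ne j$. This delivers $s_jz_j$. By (iii) it collects at most $2^j/24\le\frac122^jt_j^2\le p$.

Suppose instead that all intensities are below $1$. As $\ell\to-\infty$ we have $c\cdot\sigma_\ell\to0$, and so $z_\ell\to0$. Any limit point of the $b_\ell$ therefore has zero gradient, and it satisfies \eqref{eq:standing} if $v\in A$. Put mass $1/48$ on such a point, and set all $s_\ell=0$. This delivers and collects nothing.

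In both cases $s_\ell\le t_\ell^2/12$ for all $\ell$, and \eqref{eq:cover} follows from \eqref{eq:standing}, whatever further mass we add.

\emph{Billing one basket.} Fix $\ell$ with $t=t_\ell>0$, and write $z=z_\ell$ and $m=2^\ell$. Let $q=\rho v$ and $x^S=\nabla Y(q_S)$, which vanishes outside $S$. By convexity, $q\cdot x^S\ge Y(q_S)\ge0$.

In case (a), $C(z)\le b_\ell\cdot z\le\eps\,v\cdot z$, so $Y(q_S)\ge q\cdot z_S-\eps\,v\cdot z$. In case (b), \eqref{eq:early} and $b_\ell\le v/2$ give $Y(q_S)\ge\frac12q\cdot z_S$. Lemma~\ref{lem:phase} thus applies with $\kappa=\frac12$, taking $d=\eps\,v\cdot z$ in case (a) and $d=0$ in case (b). In both cases $q\cdot z-d=v\cdot z$.

We obtain a measure $\gamma_\ell$ on the bids $q_S$, of mass $2\ln(12/t)$, that delivers at most $z$ and collects at least $(1-t/12)\,v\cdot z$. By (i), and since $B_\ell+mt\le2m$, the measure $(t-s_\ell)\gamma_\ell$ collects at least
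\begin{equation}\label{eq:one}
\Big(t-\frac{t^2}6\Big)(B_\ell+mt)\ \ge\ \Big(tB_\ell+\frac{mt^2}2\Big)+\frac{mt^2}6.
\end{equation}
This is the voucher's share of $p$, plus a margin.

\emph{Billing the plan.} Let $G=\max_\ell2^\ell t_\ell^2$. If $G=0$, then $p=0$ and there is nothing to collect. Otherwise let $\gamma$ be the sum of $(t_\ell-s_\ell)\gamma_\ell$ over the vouchers with $2^\ell>G/18$ and $t_\ell>0$. The omitted vouchers contribute at most $\frac32\cdot2\cdot G/18=G/6$ to $p$. The voucher attaining $G$ is included, and its margin in \eqref{eq:one} is $G/6$. Hence $\gamma$ collects at least $p$. Together with the standing bid it delivers at most $\bar z$.

At most five powers of two lie in $(G/18,G)$. The vouchers with $2^\ell\ge G$, numbered $g=0,1,\dots$ in increasing order, have intensities at most $2^{-g/2}$. Since $t\ln(12/t)$ increases on $(0,1]$, the mass of $\gamma$ is at most
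\[2\Big[5\ln12+\sum_{g\ge0}2^{-g/2}\Big(\ln12+\frac g2\ln2\Big)\Big]<48.\]
Scale $\gamma$ down so that, with the standing bid, it collects exactly $p$. Put the remaining mass on the zero bid.
\end{proof}

The part of $\bar z$ that these bids do not deliver will be supplied in free conversations. For this to be feasible, no option can be used more often than it is under the target. We ration the options at random.

\begin{lemma}\label{lem:ration}
For each set $A$ of options, let $D(A)\ge0$ be a demand vector that vanishes outside $A$. There are probabilities $r_k$ such that, when each $k$ is placed in $A$ independently with probability $r_k$, we have $\E D_k(A)\le f_k$ for all $k$, with equality whenever $r_k<1$.
\end{lemma}
\begin{proof}
Let $e_k(r)$ be the expected demand for $k$ when $k$ is made available for sure. It is a polynomial in $r$, and $\E D_k(A)=r_ke_k(r)$. By Brouwer's theorem, the map $r\mapsto\big(f_k/\max\{f_k,e_k(r)\}\big)_k$ has a fixed point. There $\E D_k(A)=\min\{f_k,e_k(r)\}$, and $r_k<1$ implies $e_k(r)>f_k$.
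\end{proof}

An \emph{offer} assigns to each type $v$ a measure $\beta_v$ of mass $49$ on $[0,\rho v]$, a vector $\sigma_v\in\R_+^T$, and a free allocation $g_v\ge0$, subject to
\begin{equation}\label{eq:feasible}
|\sigma_v|\le1,\qquad g_v\le\sum_k\sigma_{v,k}\,y_k,\qquad\sum_vf_v\sigma_{v,k}\le f_k\ \text{ for all }k.
\end{equation}
Against $Y$, it gives type $v$ the allocation $a_v=g_v+\int\nabla Y\,d\beta_v$ at the price $p_v=\int b\cdot\nabla Y(b)\,d\beta_v$.

\begin{proposition}\label{prop:offer}
In cases (a) and (b) there is an offer such that
\begin{gather}
v\cdot a_v-p_v\ge\max\{0,\ v\cdot a_k-p_k\}\qquad\text{for all }v,k\in T,\label{eq:IC}\\
\sum_vf_vP_v\le18\sum_vf_vp_v+\frac{128}\eps\sum_vf_v\int b\cdot y_v\,d\beta_v.\label{eq:rev}
\end{gather}
\end{proposition}
\begin{proof}
For each $A$ and $v$, fix the plan from Lemma~\ref{lem:plan} and the measure from Lemma~\ref{lem:billing}. Let $D(A)$ be the average of $\bar\sigma$ over types, and draw $A$ as in Lemma~\ref{lem:ration}. Define $\beta_v$, $\sigma_v$ and $g_v$ as the expectations over $A$ of $\beta$, $\bar\sigma$ and $\bar z-\int\nabla Y\,d\beta$. Then \eqref{eq:feasible} holds, and $(a_v,p_v)$ is the expectation of $(\bar z,p)$. Every type faces the same menu and may choose the empty plan, so \eqref{eq:IC} holds.

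An option with $r_k<1$ is sold out, so $f_kP_k=8c_k\sum_vf_v\sigma_{v,k}$. Since $c\cdot\sigma_v\le p_v$, these options contribute at most $8\sum_vf_vp_v$ to the left side of \eqref{eq:rev}. An option with $r_v=1$ is always available to type $v$, so \eqref{eq:cover} applies to it. All other types have $P_v\le0$. Adding up, and using $8+28/3<18$, gives \eqref{eq:rev}.
\end{proof}

We can now prove our main result.

\begin{theorem}\label{thm:main}
Suppose that types are independent and finitely supported.
\begin{enumerate}
\item[(a)] For every $\eps\in(0,\frac12]$ there is a randomized first-price auction that respects values up to a factor $1+\eps$ and has an equilibrium with revenue at least $\eps\pi^*/7000$.
\item[(b)] Under Assumption~\ref{as:early} there is a randomized first-price auction that respects values and has an equilibrium with revenue at least $\pi^*/14000$.
\end{enumerate}
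\end{theorem}
\begin{proof}
Fix a target $x^\circ$ with revenue $\pi^\circ$. Given a profile of offers, we declare the conversation free with probability $1/50$. In a paid conversation, advertiser $i$ with report $v_i$ bids according to $\beta_{v_i}/49$.

\emph{Free conversations.} The platform is indifferent, and she can deliver the allocations $g_{v_i}$ as follows. For each advertiser with report $v$, she independently draws a surrogate type equal to $k$ with probability $\sigma_{v,k}$. With the remaining probability she draws a dummy surrogate, equal to $k$ with probability proportional to $f_k-\sum_{v'}f_{v'}\sigma_{v',k}$. By \eqref{eq:feasible}, the surrogates of truthful advertisers are independent and distributed like their types.

She runs $x^\circ$ on the surrogates and gives nothing to advertisers with dummies. An advertiser who reports $v$ then receives $\sum_k\sigma_{v,k}y_k$ in expectation. She scales each coordinate down to obtain $g_v$, which Assumption~\ref{as:X} allows.

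\emph{Smoothing.} Fix $h>0$ and let $\xi$ be uniform on $[0,1]^O$. Suppose for now that in paid conversations the platform maximizes $(b-h\xi)\cdot x$. The function $H$ is convex and Lipschitz, so her choice is almost surely unique. Its expectation is the gradient of $H_h(b)=\E H(b-h\xi)$, and this gradient is continuous. If $b_o\le0$ she chooses $x_o=0$. Hence
\[Y_i(b_i)=\E\big[H_h(b_i,b_{-i})-H_h(0,b_{-i})\big]\]
is a response curve, where the expectation is over the bids of truthful rivals.

Under Assumption~\ref{as:early} this curve satisfies \eqref{eq:early}. To see this, fix $\omega$, $\xi$ and $b_{-i}$. Let $\eta(b)$ be the platform's optimal value over $\X(\omega)$ when $i$ bids $b$, and let $x$ attain it. The function $\eta$ is nondecreasing. If $x_i$ is positive on an event $o\in S$, it vanishes on the other events of $i$. Using $x$ at the bid $v_S$ then gives $\eta(v_S)\ge\eta(b)+(v_o-b_o)x_o$. Otherwise $x_i$ vanishes on $S$. In both cases $\eta(v_S)-\eta(0)\ge(v-b)_S\cdot x_i$. The expectation of $x_i$ is a subgradient of $Y_i$ at $b$, so taking expectations gives \eqref{eq:early}.

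\emph{A fixed point.} The profiles of offers form a compact convex set, with the weak topology on measures. Map each profile to the set of profiles in which every advertiser's offer satisfies \eqref{eq:IC} and \eqref{eq:rev} against the curve $Y_i$ induced by the original one. This set is nonempty by Proposition~\ref{prop:offer}. It is convex because the inequalities are linear in the new offer. The graph is closed because $\nabla H_h$ is bounded and continuous.

By the Kakutani--Fan--Glicksberg theorem, a self-correspondence of a nonempty compact convex subset of a locally convex Hausdorff space has a fixed point if it has a closed graph and nonempty convex values. At such a fixed point, an advertiser who reports $v$ receives $a_v/50$ and pays $p_v/50$ in expectation.

\emph{Removing the noise.} Let $h\to0$ along a subsequence on which the offers converge and, for each report profile, so does the joint law of the bids $b$ and the platform's choice $x$. Along the sequence $b\cdot x\ge H(b)-O(h)$, so in the limit $b\cdot x=H(b)$ almost surely. The limiting conditional law of $x$ is therefore a best response for the platform. Interim allocations and payments converge, so \eqref{eq:feasible}, \eqref{eq:IC} and \eqref{eq:rev} are preserved. We have an equilibrium in which all prices are at most $\rho$ times reported values.

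\emph{Revenue.} Let $\Pi=49\,\E H(b)$, where $b$ is the bid profile in a paid conversation. Then $\Pi=\sum_i\sum_{v\in T_i}f_vp_v$, and the revenue is $\Pi/50$. The platform could always choose $x^\circ(v)$, and each bid is independent of the other advertisers' types. Therefore
\[\Pi\ \ge\ 49\,\E\big[b\cdot x^\circ(v)\big]\ =\ \sum_i\sum_{v\in T_i}f_v\int b\cdot y_v\,d\beta_v.\]
Summing \eqref{eq:rev} over advertisers gives $\pi^\circ\le(18+128/\eps)\Pi\le137\,\Pi/\eps$. The revenue is thus at least $\eps\pi^\circ/6850$. Taking $\pi^\circ$ close enough to $\pi^*$ proves both parts.
\end{proof}

The last step explains why the public-good problem does no harm. Suppose the platform does not wait, so that the advertisers who value late clicks receive little and pay little. Their standing bids are still on the table. If the target earns much from these advertisers, their bids add up to enough to make waiting profitable.

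\subsection{Optimal Auctions}

It is natural to ask whether a cleverer format could remove the loss altogether. It cannot, even in the setting of Example~\ref{ex:BMP} and even with revenue sharing.

\begin{theorem}\label{thm:impossible}
Consider formats that respect values, with or without revenue sharing.
\begin{enumerate}
\item[(a)] For every $\delta\in(\frac45,1)$ there is a conversation with two symmetric advertisers and independent uniform values, in which the user stays until all information arrives with probability $\delta$, and the supremum of equilibrium revenue is strictly below $\pi^*$.
\item[(b)] For every $\alpha>6/7$ there is a conversation with two advertisers and independent, finitely supported values in which every equilibrium earns less than $\alpha\pi^*$.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) Values are uniform on $[0,1]$, and the qualities $\theta_1,\theta_2$ are independent fair coins. With probability $\frac12$ the opening message reveals both qualities. Otherwise nothing is learned until time $1$, when both are revealed. The user is still present then with probability $\delta$. The set $\X$ is a polygon.

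Let $\kappa=2(1-\delta)/\delta<\frac12$. At weights $0<w_1<\kappa w_2$, the unique optimal policy gives advertiser $2$ priority and does not wait. It yields the vertex $x^*=(\frac18,\frac12)$. Waiting instead yields $x'=x^*+(\frac\delta8,-\frac{1-\delta}4)$. From any point of $\X$ close enough to $x^*$, a small step in the direction $x'-x^*$ is feasible. So whenever the platform chooses such a point, the amounts she keeps satisfy $w_1\le\kappa w_2\le\kappa$.

Let $\phi_i=2v_i-1$. By \citet{Myerson}, $\pi^*=\E H(\phi)$. The same argument shows that a format earns $\E[\phi\cdot x]$ minus the money given away, and that the utility of type $v_1$ is the integral of his interim allocation from $0$ to $v_1$. Suppose that the revenue of a sequence of equilibria tends to $\pi^*$. Then the expected money given away tends to zero. Also, $x$ converges in probability to the maximizer of $\phi\cdot x$, which is almost surely unique. Hence type $v_1$ has utility at most $(v_1-\frac12)^++o(1)$.

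Fix $0<h<\min\{\kappa/4,(\frac12-\kappa)/32\}$ and let $I=(\frac12,\frac12+h)$. The quantity $(v_1-w_1)x_1\ge0$ is the sum of advertiser $1$'s utility and the money given away on his clicks. Therefore
\[\E\big[(v_1-w_1)x_1\mathbf 1\{v_1\in I\}\big]\le h^2+o(1).\]
When $v_1\in I$ and $v_2>\frac34$ we have $0<\phi_1<\kappa\phi_2$. On this event, of probability $h/4$, $x$ converges to $x^*$, and so $w_1\le\kappa$ with probability tending to one. The same expectation is thus at least $h(\frac12-\kappa)/32-o(1)$, a contradiction.

(b) Ad $1$ is always clicked. Ad $2$ is good with probability $\frac12$, and the platform learns its quality at once. So $\X=\{x\ge0:x_1+x_2\le1,\ x_2\le\frac12\}$. Let $v_2=2$. Let $v_1=2/q$ with a small probability $q$, and $v_1=3$ otherwise.

With commitment, the platform can choose $(\frac12,\frac12)$ when $v_1$ is low, charging the advertisers $\frac32$ and $1$. When $v_1$ is high she can choose $(1,0)$ and charge $\frac32+\frac1q$. This is incentive compatible and individually rational, so $\pi^*\ge\frac72-q$.

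Without commitment, let $\bar x$ be the low type's expected allocation. The high type obtains utility at least $(2/q-3)\bar x$ by imitating him. The high state therefore contributes at most $2-2\bar x+4q$ to revenue, including the payments of advertiser $2$.

In the low state we claim that $w\cdot x\le2x_1+1$. If $w_1>2$ and $x_1>0$, then $w_1>w_2$, so the platform sets $x_2=0$, and the claim follows from $w_1\le3$. Otherwise $w_1x_1\le2x_1$ and $w_2x_2\le1$. Total revenue is thus at most $3+4q$. Let $q\to0$.
\end{proof}

In part (a) the first-price auction with reserve $\frac12$ is optimal when $\delta=1$, as in \citet{BMP}. With any impatience, the optimal mechanism refuses to wait for an advertiser just above the reserve when his rival is strong. It also charges him nearly his full value. At that price the platform would wait.

\section{Discussion}\label{sec:discussion}

\paragraph{Credibility.} In the auction of Theorem~\ref{thm:main}, an advertiser's prices do not depend on his rivals' reports. Suppose that the lotteries are drawn after the reports are submitted, and that each advertiser can verify the draws that determine his own prices. Any deviation that he cannot detect must bill him at those prices, so no undetectable deviation earns more than $H(b)$. The auction is then credible in the sense of \citet{AL}, with verifiable lotteries added to their framework. By Example~\ref{ex:CA}, every combinatorial auction with independent, finitely supported valuations has a credible pay-your-bid format that never charges more than the value of the bundle won and earns a constant fraction of the optimal revenue. Items may be complements, and one bidder's values for different bundles may be arbitrarily correlated.

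\paragraph{What the designer needs.} The auction depends on the type distributions and on $\X$. Our guarantee is for one equilibrium, in which the platform follows the prescribed policy whenever she is indifferent. She is always indifferent in free conversations. The proof uses a fixed point and does not give an efficient algorithm. We have not tried to optimize its constants.

\paragraph{Prices above values.} When Assumption~\ref{as:early} fails, several events of the same advertiser may share the fixed cost of waiting. Once most of them have been supplied, the rest may be worth less than that cost, and Lemma~\ref{lem:phase} can no longer collect their value. This is the only reason for the factor $1+\eps$ in Theorem~\ref{thm:main}(a). We do not know whether it can be removed at a constant loss. We also do not know whether dominant strategies can be preserved at a constant loss without revenue sharing.

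\section{Conclusion}

We asked what a conversational platform loses when she can commit to prices but to nothing about the conduct of the conversation. The answer has two parts:
\begin{itemize}
\item Discretion is costly. When the user may leave, there may be no format that reproduces the optimal mechanism.
\item The cost is bounded. A first-price auction with suitable lotteries recovers a constant fraction of the optimal revenue, however many advertisers there are and however the platform learns.
\end{itemize}
The argument uses the conversation only through the set of outcomes it makes feasible. It therefore applies to other sellers who take hidden actions after bids are fixed, such as a broker who decides how long to search or a marketplace that decides how to rank its listings.

\appendix
\section{Calculations for the Menu}\label{app}

This appendix proves Lemma~\ref{lem:plan}. Fix $A$ and $v$.

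\paragraph{Existence.} The baskets with bill at most $2^\ell$ form a compact set on which $z$, $\sigma$ and the bill are $O(2^\ell)$. The sums that define a plan therefore converge uniformly. The plans with $|\bar\sigma|\le1$ form a compact set in the product topology, and utility is upper semicontinuous on it. So an optimal plan exists.

\paragraph{The price of capacity.} Let $W(s)$ be the highest utility subject to $|\bar\sigma|\le s$. Two plans can be averaged by averaging their intensities and taking intensity-weighted averages of their baskets. This averages $\bar z$ and $\bar\sigma$, and by convexity it costs at most the average price. Hence $W$ is concave and nondecreasing. Let $\nu\ge0$ be a supergradient of $W$ at $1$. An optimal plan then satisfies $\nu|\bar\sigma|=\nu$ and maximizes $v\cdot\bar z-p-\nu|\bar\sigma|$ over all plans. Comparing it with the empty plan, and using \eqref{eq:target} and $c\cdot\bar\sigma\le p$, gives
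\begin{equation}\label{eq:nu}
\nu\le v\cdot\bar z-p\le\sum_k\bar\sigma_k(u_v+P_k-c_k)\le u_v+7p.
\end{equation}

\paragraph{Intensities.} The objective now separates across vouchers. For $m\ge0$ define
\[V(m)=\max\big\{v\cdot z-B(z,\sigma)-\nu|\sigma|\ :\ (z,\sigma)\text{ is a basket with }B(z,\sigma)\le m\big\}.\]
This function is concave and nondecreasing, and $V(0)=0$. The basket of voucher $\ell$ attains $V(2^\ell)$. (If $t_\ell=0$ the basket is irrelevant, and we choose one that does.) The intensity maximizes $tV(2^\ell)-\frac122^\ell t^2$, so
\[t_\ell=\min\{1,\ V(2^\ell)/2^\ell\}.\]
This gives the inequality in (i). It also gives (ii), because $V$ is nondecreasing and $V(2^L)<2^L$.

\paragraph{Supporting bids.} Fix $\ell$ and let $m=2^\ell$. Let $a-1\ge0$ be a supergradient of $V$ at $m$. Then $a\le1+V(m)/m$, and $(z_\ell,\sigma_\ell)$ maximizes
\[\Lambda(z,\sigma)=v\cdot z-aB(z,\sigma)-\nu|\sigma|\]
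over all baskets. Put $\lambda=a/\eps$. Let $b=b_\ell$ minimize $Y$ subject to
\begin{equation}\label{eq:dual}
0\le b\le v/\lambda,\qquad(v-\lambda b)\cdot y_k\le ac_k+\nu\quad\text{for all }k\in A.
\end{equation}
This set is compact and contains $v/\lambda$, and $b\le\eps v$. For every basket,
\begin{equation}\label{eq:weak}
\Lambda(z,\sigma)=\Big[(v-\lambda b)\cdot z-\sum_k\sigma_k(ac_k+\nu)\Big]+\lambda\big[b\cdot z-C(z)\big]\le\lambda Y(b).
\end{equation}
Indeed, the first bracket is at most $0$ by \eqref{eq:dual}, and the second is at most $Y(b)$.

We show that the bound is attained. Write $\hat z=\nabla Y(b)$. The constraints in \eqref{eq:dual} are linear, so the Karush--Kuhn--Tucker conditions hold. They give $\hat\sigma\in\R_+^A$, positive only on binding option constraints, such that $\hat y=\sum_k\hat\sigma_ky_k$ satisfies
\[\hat z_o\le\hat y_o\ \text{ if }b_o>0,\qquad\hat z_o\ge\hat y_o\ \text{ if }b_o<v_o/\lambda.\]
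If $b_o=0$, then $\hat z_o=0\le\hat y_o$. So $(\hat z,\hat\sigma)$ is a basket, and $\hat z_o=\hat y_o$ whenever $v_o-\lambda b_o>0$. For this basket the first bracket in \eqref{eq:weak} is $0$ and the second is $Y(b)$.

The maximizer $(z_\ell,\sigma_\ell)$ must therefore attain the bound too, which forces $b\cdot z_\ell-C(z_\ell)=Y(b)$. Thus $b$ maximizes $b'\cdot z_\ell-Y(b')$ over $b'\ge0$. Since $Y(b')$ depends only on the positive part of $b'$, and $z_\ell\ge0$, it maximizes this expression over all $b'$. Hence $z_\ell=\nabla Y(b)$, which completes (i).

\paragraph{Vouchers with $t_\ell<1$.} Here $V(m)<m$, so $a\le2$. We have $Y(b)\le\lambda Y(b)=\Lambda(z_\ell,\sigma_\ell)\le V(m)$, and therefore
\[b\cdot z_\ell=C(z_\ell)+Y(b)\le B_\ell+V(m)\le2m.\]
If $v\in A$, then \eqref{eq:dual} with $k=v$, together with \eqref{eq:nu}, gives
\[\tfrac2\eps\,b\cdot y_v\ \ge\ v\cdot y_v-2c_v-\nu\ =\ u_v+\tfrac34P_v-\nu\ \ge\ \tfrac34P_v-7p.\]
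This proves (iii).\qed

\end{document}
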